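\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\varepsilon}
\def\cS{{\mathcal S}}
\def\wt{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[A short proof of sharp well-posedness for BO]{A short proof of the sharp
well-posedness of the Benjamin--Ono equation in $H^s(\T,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard, Kappeler, and Topalov that the
periodic Benjamin--Ono equation is globally well-posed in $H^s(\T,\R)$ for
$s>-1/2$ and ill-posed for $s\le -1/2$. Well-posedness follows from one
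stability estimate for smooth solutions, which comes from two bounds on the
unitary operator behind G\'erard's explicit formula. No Birkhoff coordinates,
commuting flows, or gauge transformations are needed, and the Lax operator is
considered for smooth potentials only. Ill-posedness follows from a variational
choice of the initial data and the subharmonicity of $\log|F|$ for holomorphic $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_t u=\partial_x\big(|D|u-u^2\big)\,,\qquad x\in\T:=\R/2\pi\Z\,,\quad t\in\R\,,
\end{equation}
for a real valued function $u$. Here $D=-i\partial_x$, so that
$\partial_x|D|=H\partial_x^2$ with $H$ the Hilbert transform. We write $H^\sigma_r$
for $H^\sigma(\T,\R)$, and $H^\sigma_{r,c}$ for the set of its elements of mean $c$.

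The only facts about \eqref{BO} that we take from the literature are the
classical ones of Saut \cite{Sa} and Abdelouhab, Bona, Felland, and Saut
\cite{ABFS}. For every $\sigma>3/2$:
\begin{itemize}
\item[(S1)] Each $u_0\in H^\sigma_r$ is the initial value of exactly one solution
$\cS(\cdot,u_0)$ of \eqref{BO} in $C(\R,H^\sigma_r)\cap C^1(\R,H^{\sigma-2}_r)$.
\item[(S2)] The map $\cS:H^\sigma_r\to C(\R,H^\sigma_r)$ is continuous.
\end{itemize}
Spaces of curves always carry the topology of uniform convergence on bounded
time intervals. By (S1), smooth data give smooth solutions.

Molinet \cite{Mol} extended the solution map to $L^2$. Below $L^2$ the square
$u^2$ has no meaning, and we use the notion of solution of \cite{GKT}.

\begin{definition}\label{def}
Let $s\ge0$ and $u_0\in H^{-s}_r$. A curve in $C(\R,H^{-s}_r)$ is the solution
$\cS(\cdot,u_0)$ of \eqref{BO} if it is the limit in that space of
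$\cS(\cdot,u_0^{(k)})$ whenever $u_0^{(k)}\in H^\sigma_r$, $\sigma>3/2$, and
$u_0^{(k)}\to u_0$ in $H^{-s}_r$. The equation is globally $C^0$-well-posed in
$H^{-s}_r$ if every $u_0\in H^{-s}_r$ has a solution and
$\cS:H^{-s}_r\to C(\R,H^{-s}_r)$ is continuous.
\end{definition}

We give new proofs of the two main theorems of G\'erard, Kappeler, and Topalov
\cite{GKT}.

\begin{theorem}\label{T1}
Let $0\le s<1/2$. Then \eqref{BO} is globally $C^0$-well-posed in $H^{-s}_r$, and
its flow preserves each of the sets $H^{-s}_{r,c}$, $c\in\R$. There is a
conservation law $I_{-s}:H^{-s}_r\to\R_{\ge0}$, bounded on bounded sets, with
$\|u\|_{-s}\le I_{-s}(u)$ for all $u\in H^{-s}_r$. In particular,
$$
\sup_{t\in\R}\|\cS(t,u_0)\|_{-s}\le I_{-s}(u_0)\,,\qquad\forall u_0\in H^{-s}_r\,.
$$
\end{theorem}

\begin{remark}
The same holds in $H^\sigma_r$ for every $\sigma>0$; see Corollary \ref{Cpos} in
Appendix \ref{positive}.
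\end{remark}

\begin{theorem}\label{T2}
There are smooth real valued functions $u^{(N)}$ of mean zero, converging to $0$
in $H^{-1/2}_r$, with the following property. For every $c\in\R$ and almost
every $t\in\R$, the sequence $\la\cS(t,u^{(N)}+c)\,|\,e^{ix}\ra$ does not tend to
$0$ as $N\to\infty$. Consequently, \eqref{BO} is ill-posed in $H^\sigma_{r,c}$
for all $\sigma\le-1/2$ and $c\in\R$.
\end{theorem}

\noindent
{\bf Comments on Theorem \ref{T1} and Theorem \ref{T2}.}
$(i)$ The proof of Theorem \ref{T1} is quantitative. If $u_0$ and $\wt u_0$ have
norm at most $R$ in $H^{-s}_r$ and $\delta:=\|u_0-\wt u_0\|_{-s}$, then for every
smooth real valued $w$ and every $t\in\R$,
\begin{equation}\label{stab}
\|\cS(t,u_0)-\cS(t,\wt u_0)\|_{-s}\le
C\Big(\delta+\|u_0-w\|_{-s}+(|t|\delta)^{1/10}\|w\|_{1/2}\Big)\,,
\end{equation}
where $C$ depends only on $s$ and $R$.\\
$(ii)$ Theorem \ref{T2} is slightly stronger than its counterpart in \cite{GKT},
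which excludes pointwise convergence on intervals of time.\\
$(iii)$ The Birkhoff coordinates built in \cite{GKT} also yield almost
periodicity of solutions and orbital stability of traveling waves. These further
results are not treated here.

\medskip
\noindent
{\bf Method of proof.}
Let $\Pi$ be the projector onto nonnegative frequencies and
$L_u=D-\Pi(u\,\cdot)$ the Lax operator. A smooth solution can be written as
$\Pi u(t)=U(t)\Pi u_0$, where $U(t)$ is a unitary operator, depending on $u_0$,
which conjugates $L_{u_0}$ to $L_{u(t)}$. We estimate the linear operator $U(t)$
rather than the solution, for $u_0$ in a ball of $H^{-s}_r$.

First, the quadratic form of $L_u$, shifted by a constant, is equivalent to the
square of the $H^{1/2}$-norm. Hence $U(t)$ is uniformly bounded on $H^{1/2}_+$
and, by interpolation and duality, on $H^{-s}_+$. Second, the vectors
$U(t)^*e^{ikx}$ obey a one-step recursion which involves only $e^{-2itL_{u_0}}$.
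Comparing two such recursions shows that $U(t)$, as an operator from $H^{1/2}_+$
to $L^2_+$, is H\"older continuous in $u_0$. Estimate \eqref{stab} follows from
these two facts by the triangle inequality.

\medskip
\noindent
{\bf Related work.}
We know of two earlier proofs of Theorem \ref{T1}. In \cite{GKT}, the Birkhoff
map of G\'erard and Kappeler \cite{GK} is extended to a homeomorphism on
$H^{-s}_{r,0}$. This calls for the spectral theory of $L_u$ with distributional
$u$, and for the solution of an inverse spectral problem. Killip, Laurens, and
Vi\c{s}an \cite{KLV} use the method of commuting flows. They construct
regularized Hamiltonian flows, prove equicontinuity of orbits, and control the
difference flow through a new gauge transformation. Their proof also covers the
real line, which ours does not. A priori bounds in $H^{-s}$ were first obtained
by Talbut \cite{Tal}.

The algebra in Section \ref{propagator} is known, and is proved here only to
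keep the paper self-contained. The Lax pair goes back to \cite{Nak} and
\cite{BK}. We use it in the form preferred in \cite{Wu} and \cite{KLV}.
Proposition \ref{P1} is G\'erard's explicit formula \cite{G} together with the
identities in its proof; see also \cite[Lemma 2.1]{Wang} and \cite{GP}. G\'erard
remarks in \cite{G} that the formula keeps a meaning in $H^{-s}_r$, where the
flow is provided by \cite{GKT}. Explicit formulas have been used to extend the
flows of other equations, notably by Badreddine \cite{Bad} and by G\'erard and
Lenzmann \cite{GL}.

On the analytic side, the form bounds of Lemma \ref{L2}, the absorption of a
sublinear power of $\|u\|_{-s}$ in Section \ref{part1}, and the splitting of the
data into a smooth and a small part all have counterparts in \cite{GKT}. A
step-by-step comparison of the explicit formula for two Lax operators is used by
Alama Bronsard, Chen, and Dolbeault \cite{ACD} to analyze a numerical scheme for
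data in $H^\sigma$, $\sigma>1$; see \cite{AL} for data in $L^2$. What we add is
the observation that uniform estimates of $U(t)$ lead directly to \eqref{stab},
and thereby to all of Theorem \ref{T1}.

For Theorem \ref{T2} we use the two-parameter family of potentials of
\cite{GKT}, studied further in \cite{GT}. In those papers the lowest eigenvalue
of $L_u$ is driven to $-\infty$ by analyzing a differential equation in the
complex domain. We keep it equal to $-1$, which makes that analysis unnecessary.

\medskip
\noindent
{\bf Organisation.}
Section \ref{propagator} constructs $U(t)$. Its two estimates occupy Sections
\ref{part1} and \ref{part2}. Theorem \ref{T1} is proved in Section \ref{proof1}
and Theorem \ref{T2} in Section \ref{proof2}. Appendix \ref{positive} deals with
positive Sobolev exponents.

\medskip
\noindent
{\bf Notation.}
We set $e_n:=e^{inx}$, $\la n\ra:=\max\{1,|n|\}$, and
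$$
\la f|g\ra:=\frac1{2\pi}\int_0^{2\pi}f\overline g\,dx\,,\quad
\widehat f(n):=\la f|e_n\ra\,,\quad
\|f\|_\sigma^2:=\sum_{n\in\Z}\la n\ra^{2\sigma}|\widehat f(n)|^2\,,
$$
with $\|f\|:=\|f\|_0$. The subscript $r$ indicates real valued elements of a
space, and the subscript $+$ indicates those with $\widehat f(n)=0$ for $n<0$.
For real valued $u$,
\begin{equation}\label{real}
\|\Pi u\|_\sigma\le\|u\|_\sigma\le\sqrt2\,\|\Pi u\|_\sigma\,.
\end{equation}
On $L^2_+$ we have the Toeplitz operators $T_bf:=\Pi(bf)$ and the shift
$Sf:=e^{ix}f$. We use the standard interpolation theorem for weighted $\ell^2$
spaces: an operator of norm at most $a$ on $H^\alpha_+$ and at most $b$ on
$H^\beta_+$ has norm at most $a^{1-\theta}b^\theta$ on
$H^{(1-\theta)\alpha+\theta\beta}_+$, for $0\le\theta\le1$.

\section{The propagator $U$}\label{propagator}

Let $u\in C^\infty_r$. As $T_u$ is self-adjoint on $L^2_+$ and bounded on every
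$H^m_+$, the operator
$$
L_u:=D-T_u
$$
is self-adjoint with domain $H^1_+$, and $L_u^m$ has domain $H^m_+$ for each
integer $m\ge1$. Note that $L_u1=-\Pi u$. Put $v:=\Pi u-\frac12\la u|1\ra$ and
$A:=T_v$. Then $u=v+\overline v$ and $T_u=A+A^*$. Define
$$
Q_u:=D^2-2AD-2DA^*\,,\qquad B_u:=T_{|D|u}-T_u^2\,.
$$

\begin{lemma}\label{L1}
The following identities hold on $C^\infty_+$:\\
$(i)$ $Q_u=L_u^2+B_u$.\\
$(ii)$ $i[Q_u,L_u]=-T_{\partial_x(|D|u-u^2)}$.\\
$(iii)$ $Q_u1=0$ and $Q_uS=S(Q_u+2L_u+1)$.
\end{lemma}

\begin{proof}
We use $|D|u=Dv-D\overline v$, the rule $[D,T_b]=T_{Db}$, and the rule
$T_aT_b=T_{ab}$, which is valid if $b$ or $\overline a$ belongs to $C^\infty_+$.

$(i)$ Expanding the square gives $Q_u-L_u^2=[D,A]-[D,A^*]-T_u^2=B_u$.

$(ii)$ Sorting the terms by their degree in $A$ and $A^*$, we find
\begin{align*}
[Q_u,L_u]&=-[D,[D,A]]+[D,[D,A^*]]\\
&\qquad+2A[D,A]+2[D,A^*]A^*+2[D,A^*A]\\
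&=-T_{D^2(v-\overline v)}+T_{D(v^2+\overline v^2+2|v|^2)}
=-T_{D(|D|u-u^2)}\,.
\end{align*}

$(iii)$ Since $A^*1$ is constant, $Q_u1=0$. Next, $DS=S(D+1)$ and $AS=SA$. For
every $f$ the function $A^*Sf-SA^*f$ is constant, so $DA^*S=DSA^*$. Therefore
$$
Q_uS=S\big((D+1)^2-2A(D+1)-2(D+1)A^*\big)=S(Q_u+2L_u+1)\,.\qedhere
$$
\end{proof}

\begin{proposition}\label{P1}
Let $u_0\in C^\infty_r$, $u(t):=\cS(t,u_0)$, and $E(t):=e^{-it(2L_{u_0}+1)}$.
There are unitary operators $U(t)$ on $L^2_+$, mapping $C^\infty_+$ onto itself,
such that for all $t\in\R$,
\begin{gather}
L_{u(t)}U(t)=U(t)L_{u_0}\quad\text{on }C^\infty_+\,,\label{inter}\\
\Pi u(t)=U(t)\Pi u_0\,,\label{rep}\\
U(t)^*1=1\,,\qquad U(t)^*e_{k+1}=SE(t)\,U(t)^*e_k\quad\forall k\ge0\,.\label{rec}
\end{gather}
\end{proposition}

\begin{proof}
Write $L,Q,B$ for the operators attached to $u(t)$. By \eqref{BO} and Lemma
\ref{L1}, $\partial_tL=i[Q,L]=i[B,L]$. The operator $B$ is self-adjoint on
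$L^2_+$, and is a continuous function of $t$ with values in the bounded operators
on each $H^m_+$. So the linear equation $\partial_tV=iBV$, $V(0)={\rm Id}$, has a
global solution, which is invertible on each $H^m_+$ and unitary on $L^2_+$.
Since $\partial_t(V^*LV)=0$, we have $LV=VL_{u_0}$. Set
$$
U(t):=V(t)\,e^{itL_{u_0}^2}\,.
$$
This operator is unitary, maps $C^\infty_+$ onto itself, and satisfies
\eqref{inter}. For $f\in C^\infty_+$, Lemma \ref{L1}$(i)$ shows that $h(t)=U(t)f$
solves
\begin{equation}\label{lin}
\partial_th=iQh\,,\qquad h(0)=f\,.
\end{equation}
It is the only smooth solution, because $Q$ is symmetric and so \eqref{lin}
conserves $\|h\|$.

Since $Q1=0$, uniqueness gives $U(t)1=1$. Applying \eqref{inter} to the function
$1$ then gives \eqref{rep}. Finally, let $h(t):=SU(t)E(-t)f$. By \eqref{inter}
and Lemma \ref{L1}$(iii)$,
$$
\partial_th=iS(Q+2L+1)U(t)E(-t)f=iQh\,,\qquad h(0)=Sf\,.
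$$
Hence $SU(t)E(-t)=U(t)S$, that is, $U(t)^*S=SE(t)U(t)^*$. Evaluating at $e_k$
proves \eqref{rec}.
\end{proof}

\section{Estimates of $U$. Part 1}\label{part1}

In Sections \ref{part1}--\ref{proof1} we fix $0\le s<1/2$ and $R>0$. The letter
$C$ denotes constants which depend only on $s$ and $R$. In particular they do not
depend on time or on any higher norm of the data.

\begin{proposition}\label{P2}
Let $u_0\in C^\infty_r$ with $\|u_0\|_{-s}\le R$. For all $t\in\R$, the operators
$U(t)$, $U(t)^*$, and $E(t)$ have norm at most $C$ on $H^{1/2}_+$, and
\begin{equation}\label{neg}
\|U(t)f\|_{-s}\le C\|f\|_{-s}\,,\qquad\forall f\in L^2_+\,.
\end{equation}
\end{proposition}

The proof rests on the following lemma.

\begin{lemma}\label{L2}
Let $a,b\in C^\infty_r$ with $\|a\|_{-s}\le R$.\\
$(i)$ For all $f,g\in C^\infty_+$, one has
$|\la T_bf|g\ra|\le C\|b\|_{-s}\|f\|_{1/2}\|g\|_{1/2}$.\\
$(ii)$ If a unitary operator $W$ on $L^2_+$ preserves $C^\infty_+$ and satisfies
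$L_aW=WL_b$ there, then
$$
\|Wf\|_{1/2}\le C(1+\|b\|_{-s})^{1/2}\|f\|_{1/2}\,,\qquad\forall f\in H^{1/2}_+\,.
$$
\end{lemma}

\begin{proof}
Let $\rho:=(3+2s)/8$, so that $1/4<\rho<1/2$ and $4\rho-1\ge2s$. Splitting the
sum at $m=|n|$, we see that
$$
\sum_{m\ge0}\la m\ra^{-2\rho}\la m+|n|\ra^{-2\rho}\le C\la n\ra^{1-4\rho}
\le C\la n\ra^{-2s}\,,\qquad\forall n\in\Z\,.
$$
The $n$th Fourier coefficient of $\overline fg$ is
$\sum_m\overline{\widehat f(m)}\,\widehat g(m+n)$. The Cauchy--Schwarz inequality
and summation in $n$ therefore give $\|\overline fg\|_s\le C\|f\|_\rho\|g\|_\rho$.
As $\la T_bf|g\ra=\la b|\overline fg\ra$, it follows that
\begin{equation}\label{form}
|\la T_bf|g\ra|\le C_0\|b\|_{-s}\|f\|_\rho\|g\|_\rho
\end{equation}
with $C_0$ depending only on $s$. This implies $(i)$.

Since $2\rho<1$, there is $\kappa=\kappa(s,R)\ge1$ such that
$n+\kappa-C_0R\la n\ra^{2\rho}\ge\frac12\la n\ra$ for all $n\ge0$. Using
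\eqref{form} for $a$ and then for $b$, we obtain for $f\in C^\infty_+$
\begin{align*}
\tfrac12\|Wf\|_{1/2}^2&\le\la(L_a+\kappa)Wf|Wf\ra=\la(L_b+\kappa)f|f\ra\\
&\le(1+\kappa+C_0\|b\|_{-s})\|f\|_{1/2}^2\,.
\end{align*}
By density, $(ii)$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Fix $t$ and let $X:=\|u(t)\|_{-s}$, which is finite since $u(t)$ is smooth. By
\eqref{inter}, Lemma \ref{L2}$(ii)$ applies to $W=U(t)^*$ with $a=u_0$ and
$b=u(t)$. Thus $U(t)^*$ has norm at most $C(1+X)^{1/2}$ on $H^{1/2}_+$. It has
norm $1$ on $L^2_+$, hence norm at most $C(1+X)^s$ on $H^s_+$. By duality,
$$
\|U(t)f\|_{-s}\le C(1+X)^s\|f\|_{-s}\,.
$$
With $f=\Pi u_0$, \eqref{rep} and \eqref{real} yield $X\le C(1+X)^s$. Since
$s<1$, we conclude that $X\le C$. This proves \eqref{neg} and the bound for
$U(t)^*$.

Now that $X\le C$, we may enlarge $R$ and apply Lemma \ref{L2}$(ii)$ to $W=U(t)$
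with $a=u(t)$ and $b=u_0$. The bound for $E(t)$ is the case $a=b=u_0$.
\end{proof}

\section{Estimates of $U$. Part 2}\label{part2}

We next compare the propagators of two solutions. Objects attached to the second
one carry a tilde.

\begin{proposition}\label{P3}
Let $u_0,\wt u_0\in C^\infty_r$ have norm at most $R$ in $H^{-s}_r$, and let
$\delta:=\|u_0-\wt u_0\|_{-s}$. Then
$$
\|(U(t)-\wt U(t))g\|\le C(|t|\delta)^{1/10}\|g\|_{1/2}\,,
\qquad\forall t\in\R\,,\ \forall g\in H^{1/2}_+\,.
$$
\end{proposition}

\begin{proof}
For $f\in C^\infty_+$, we have
$$
\partial_t\la E(t)f|\wt E(t)f\ra=2i\la T_{u_0-\wt u_0}E(t)f|\wt E(t)f\ra\,.
$$
By Lemma \ref{L2}$(i)$ and Proposition \ref{P2}, the right side has modulus at
most $C\delta\|f\|_{1/2}^2$. From now on fix $t$, drop it from the notation, and
put $\eta:=|t|\delta$. We may assume $\eta>0$. Integration in time gives
\begin{equation}\label{Ediff}
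\|(E-\wt E)f\|^2=2\|f\|^2-2\,{\rm Re}\la Ef|\wt Ef\ra\le C\eta\|f\|_{1/2}^2\,.
\end{equation}

Let $\varphi_k:=U^*e_k$ and $\wt\varphi_k:=\wt U^*e_k$. By \eqref{rec},
$\varphi_0=\wt\varphi_0$ and
$$
\varphi_{k+1}-\wt\varphi_{k+1}=SE(\varphi_k-\wt\varphi_k)+S(E-\wt E)\wt\varphi_k\,.
$$
The operators $S$ and $SE$ are isometries, and
$\|\wt\varphi_k\|_{1/2}\le C\la k\ra^{1/2}$ by Proposition \ref{P2}. So
\eqref{Ediff} and summation in $k$ give
$$
\|\varphi_k-\wt\varphi_k\|\le C\eta^{1/2}k^{3/2}\,,\qquad\forall k\ge0\,.
$$

The function $h:=(U-\wt U)g$ has Fourier coefficients
$\widehat h(k)=\la g|\varphi_k-\wt\varphi_k\ra$, and
$\|h\|_{1/2}\le C\|g\|_{1/2}$ by Proposition \ref{P2}. For any real $M>0$,
therefore,
$$
\|h\|^2\le\sum_{0\le k<M}|\widehat h(k)|^2+M^{-1}\|h\|_{1/2}^2
\le C\big(\eta M^4+M^{-1}\big)\|g\|_{1/2}^2\,.
$$
Take $M=\eta^{-1/5}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{proof1}

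Let $u_0,\wt u_0,w\in C^\infty_r$, with $u_0$ and $\wt u_0$ of norm at most $R$
in $H^{-s}_r$. By \eqref{rep},
$$
\Pi u(t)-\Pi\wt u(t)=\wt U\,\Pi(u_0-\wt u_0)+(U-\wt U)\Pi(u_0-w)+(U-\wt U)\Pi w\,.
$$
We estimate the first two terms by \eqref{neg} and the third by Proposition
\ref{P3}. In view of \eqref{real}, this proves \eqref{stab} for smooth data.
Likewise, \eqref{rep} and \eqref{neg} give
\begin{equation}\label{apriori}
\sup_{t\in\R}\|\cS(t,u_0)\|_{-s}\le C\|u_0\|_{-s}\,.
\end{equation}

Now let $u_0\in H^{-s}_r$ with $\|u_0\|_{-s}<R$, and let $u_0^{(k)}\in C^\infty_r$
converge to $u_0$ in $H^{-s}_r$. By \eqref{stab}, for any $T>0$ and
$w\in C^\infty_r$,
$$
\limsup_{k,l\to\infty}\ \sup_{|t|\le T}
\|\cS(t,u_0^{(k)})-\cS(t,u_0^{(l)})\|_{-s}\le C\|u_0-w\|_{-s}\,.
$$
The right side can be made arbitrarily small. Hence $\cS(\cdot,u_0^{(k)})$
converges in $C(\R,H^{-s}_r)$. Interlacing two sequences shows that the limit
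depends only on $u_0$, and we call it $\cS(\cdot,u_0)$. By (S2), it is the
classical solution when $u_0\in H^\sigma_r$ with $\sigma>3/2$.

As $R$ is arbitrary, $\cS$ is now defined on all of $H^{-s}_r$, and the estimates
\eqref{stab} and \eqref{apriori} pass to the limit. Letting $\wt u_0\to u_0$ and
then $w\to u_0$ in \eqref{stab}, we see that
$\cS:H^{-s}_r\to C(\R,H^{-s}_r)$ is continuous. In particular $\cS(\cdot,u_0)$
is the solution in the sense of Definition \ref{def}, and \eqref{BO} is globally
$C^0$-well-posed in $H^{-s}_r$.

Conservation of the mean and the group law $\cS(t,\cS(t',u_0))=\cS(t+t',u_0)$
hold for smooth data, and so for all data by continuity. Finally, set
$$
I_{-s}(u):=\sup_{t\in\R}\|\cS(t,u)\|_{-s}\,.
$$
This functional is conserved by the group law, and it dominates $\|u\|_{-s}$. By
\eqref{apriori}, it is at most $C\|u\|_{-s}$ on the ball of radius $R$.
\hfill$\square$

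\begin{remark}
The conservation law in \cite{GKT} is also defined by a supremum of the
$H^{-s}$-norm over an invariant set, namely over a ball in Birkhoff coordinates.
The one above is the smallest conservation law that dominates the norm.
\end{remark}

\section{Proof of Theorem \ref{T2}}\label{proof2}

For a large integer $N$, let
$$
q:=1-\frac1N\,,\qquad w:=\sum_{n\ne0}q^{|n|}e_n\in C^\infty_r\,.
$$
Note that $q^n\ge1/e$ for $0\le n<N$. In the basis $(e_n)_{n\ge0}$, the operator
$T_w$ has the matrix $K-{\rm Id}$, where $K_{nm}:=q^{|n-m|}$. The norm of $K$ on
$\ell^2$ is at most $\sum_{n\in\Z}q^{|n|}\le2N$. Define $\e=\e_N$ and $u^{(N)}$ by
\begin{equation}\label{var}
\frac1\e:=\sup_{0\ne f\in H^{1/2}_+}\frac{\la T_wf|f\ra}{\la(D+1)f|f\ra}\,,
\qquad u^{(N)}:=\e w\,.
\end{equation}

\begin{lemma}\label{L3}
For $N$ large, $0<\e\le1/4$, and $\|u^{(N)}\|_{-1/2}\to0$ as $N\to\infty$.
Moreover, for $N$ large, $L:=L_{u^{(N)}}$ satisfies $L\ge-1$ and has an
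eigenfunction $f$ with
$$
Lf=-f\,,\qquad\|f\|=1\,,\qquad|\la f|1\ra|^2\ge\tfrac1{80}\,.
$$
\end{lemma}

\begin{proof}
Test \eqref{var} with $\sum_{0\le n<N}e_n/(n+1)$, and write
$\ell:=\sum_{n=1}^N1/n\ge\log N$. The denominator equals $\ell$, and the
numerator is at least $\ell^2/e-\ell$. Thus $1/\e\ge\ell/e-1$, so that $\e>0$ and
$\e=O(1/\log N)$. It follows that
$$
\|u^{(N)}\|_{-1/2}^2=2\e^2\log\frac1{1-q^2}\le2\e^2\log N\longrightarrow0\,.
$$

By \eqref{var}, $L+1=D+1-\e T_w\ge0$. The supremum in \eqref{var} is attained,
since $H^{1/2}_+$ embeds compactly in $L^2_+$. The entries of $K-{\rm Id}$ are
nonnegative, so we can choose a maximizer $f$ with $\|f\|=1$ and
$a_n:=\widehat f(n)\ge0$ for all $n$. It satisfies $(L+1)f=0$, that is,
$$
(n+1+\e)\,a_n=\e\,(Ka)_n\,,\qquad\forall n\ge0\,.
$$
For $n<N$, the inequality $q^{|n-m|}\le q^{m-n}\le e\,q^m$ gives
$(Ka)_n\le e\,(Ka)_0$, whence
$$
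a_n\le\frac{e(1+\e)}{n+1}\,a_0\le\frac{6a_0}{n+1}\,.
$$
For the remaining indices, $\sum_{n\ge N}a_n^2\le\e^2N^{-2}\|Ka\|_{\ell^2}^2\le4\e^2$.
Altogether $1\le60\,a_0^2+4\e^2\le60\,a_0^2+\frac14$, so $a_0^2\ge\frac1{80}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mu$ be the spectral measure of $L$ for the vector $1$. By Lemma \ref{L3},
it is a probability measure on $[-1,\infty)$ with $\mu(\{-1\})\ge1/80$. Its mean
is $\la L1|1\ra=0$. Since $|\e-\lambda|\le(\lambda+1)+(1+\e)$ for $\lambda\ge-1$,
we have $\int|\e-\lambda|\,d\mu\le3$. Therefore
$$
F_N(z):=\int(\e-\lambda)\,e^{2iz(\lambda+1)}\,d\mu(\lambda)
$$
is holomorphic for ${\rm Im}\,z>0$, and is continuous with $|F_N|\le3$ for
${\rm Im}\,z\ge0$. At $z=4i$ the integrand is real, and is negative only where
$\lambda>\e$. Hence
\begin{equation}\label{lower}
F_N(4i)\ge\tfrac1{80}-3e^{-8}\ge\tfrac1{100}\,.
\end{equation}

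We now relate $F_N$ to the solution. One has $L_{u^{(N)}+c}=L-c$ and
$$
S^*\Pi(u^{(N)}+c)=q\,(\e+\Pi u^{(N)})=q\,(\e-L)1\,.
$$
So \eqref{rep} and \eqref{rec}, applied to $u_0=u^{(N)}+c$, give
\begin{align*}
\la\cS(t,u^{(N)}+c)|e_1\ra&=\la\Pi u_0|SE(t)1\ra\\
&=q\,e^{it(1-2c)}\la e^{2itL}(\e-L)1|1\ra=q\,e^{-it(1+2c)}F_N(t)\,.
\end{align*}

The logarithm of the modulus of a bounded holomorphic function on the upper
half-plane is at most the Poisson integral of its boundary values
\cite[Chapter II]{Gar}. Together with \eqref{lower}, this yields
$$
\int_\R\log\frac3{|F_N(t)|}\ \frac{4\,dt}{\pi(t^2+16)}\le\log300\,.
$$
The integrand is nonnegative. By Fatou's lemma,
$\liminf_N\log(3/|F_N(t)|)<\infty$ for almost every $t$. For such $t$, the
sequence $F_N(t)$ does not tend to $0$. Since $q\to1$, this proves the first
assertion.

For $\sigma\le-1/2$, the data $u^{(N)}+c$ converge in $H^\sigma_{r,c}$ to the
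stationary solution $c$, whose first Fourier coefficient vanishes. So for almost
every $t$ the map $\cS(t,\cdot)$ has no continuous extension to $H^\sigma_{r,c}$,
even as a map into distributions.
\end{proof}

\appendix
\section{The flow on $H^\sigma_r$, $\sigma>0$}\label{positive}

Fix $\sigma>0$ and $R>0$, and let $m$ be the integer part of $\sigma$. In this
appendix $C$ depends only on $\sigma$ and $R$.

\begin{proposition}\label{Ppos}
If $u_0\in C^\infty_r$ and $\|u_0\|_\sigma\le R$, then $U(t)$ has norm at most
$C$ on $H^\sigma_+$ and on $H^{m+1}_+$, for all $t\in\R$.
\end{proposition}

\begin{proof}
For integers $0\le j\le m$, one has $\|T_uf\|_j\le C\|u\|_j\|f\|_{j+3/4}$. This
follows from $H^{3/4}\subset L^\infty$ if $j=0$, and from the algebra property of
$H^j$ otherwise. Since $\|f\|_{j+3/4}\le\|f\|_{j+1}^{3/4}\|f\|_j^{1/4}$, the norms
$\|f\|_{j+1}$ and $\|L_uf\|_j+\|f\|_j$ are equivalent, uniformly for $u$ in
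bounded subsets of $H^j_r$.

Suppose that $U(t)$ has norm at most $C$ on $H^j_+$ for some $0\le j\le m$, as is
true for $j=0$. Then $\|u(t)\|_j\le C$ by \eqref{rep}, and by \eqref{inter},
$$
\|U(t)f\|_{j+1}\le C\big(\|U(t)L_{u_0}f\|_j+\|U(t)f\|_j\big)\le C\|f\|_{j+1}\,.
$$
Induction gives the bound on $H^{m+1}_+$, and interpolation the one on
$H^\sigma_+$.
\end{proof}

\begin{corollary}\label{Cpos}
The solution map is continuous from $H^\sigma_r$ to $C(\R,H^\sigma_r)$ and
preserves each $H^\sigma_{r,c}$. The functional
$I_\sigma(u):=\sup_{t\in\R}\|\cS(t,u)\|_\sigma$ is conserved, dominates
$\|u\|_\sigma$, and is bounded on bounded subsets of $H^\sigma_r$.
\end{corollary}

\begin{proof}
Let $\theta:=1-\sigma/(m+1)>0$, so that
$\|h\|_\sigma\le\|h\|^\theta\|h\|_{m+1}^{1-\theta}$. For smooth data of norm at
most $R$ in $H^\sigma_r$, Proposition \ref{P3} with $s=0$ and Proposition
\ref{Ppos} give
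$$
\|(U(t)-\wt U(t))g\|_\sigma\le
C\big(|t|\,\|u_0-\wt u_0\|_\sigma\big)^{\theta/10}\|g\|_{m+1}\,.
$$
Section \ref{proof1} now applies with $-s$, $1/10$, and $\|w\|_{1/2}$ replaced by
$\sigma$, $\theta/10$, and $\|w\|_{m+1}$. The resulting flow is the restriction
of the one on $L^2_r$, since both are limits of the same smooth solutions.
\end{proof}

\end{document}
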